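# Integration of BRST symmetry in higher gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Zucchini's algebraic formulation of higher gauge theory, gauge symmetry is generated by a BRST differential. When the target is the $L_\infty$-algebroid of a Lie quasi-groupoid $G$, the finite form of the symmetry is expected to be simplicial homotopy. Zucchini checked an infinitesimal version of this up to simplicial degree two. We prove his identity in all degrees and then determine the exact relation between the two symmetries, for every $G$. BRST flows of all orders integrate coherently to simplicial homotopies. The homotopy fibre of the integration map is the homotopy type of a source fibre of $G$. A version of this statement holds in the presence of ghosts and antifields. As consequences, we classify the large gauge transformations on any space-time and decide exactly when Sullivan integration recovers a Lie $q$-groupoid from its algebroid.

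## 1. Introduction

The symmetry of a higher gauge theory can be described in two ways. The infinitesimal description starts from an $L_\infty$-algebroid and leads to the BRST differential [1, 2]. The finite description starts from a higher Lie groupoid and takes gauge transformations to be simplicial homotopies [3]. The first is used to write BV actions, and the second to glue bundles.

For an ordinary Lie group, the two are related by parallel transport, and they differ by large gauge transformations. We establish the corresponding statement for arbitrary Lie quasi-groupoids. No strictness, nilpotence or bound on the degree is assumed, and the manifold of objects is arbitrary.

### 1.1 BRST flows

Let $(L,Q)$ be an NQ-manifold and $Z$ a manifold. The fields of [1] are internal morphisms $a:T[1]Z\to L$. Their BRST variation is $s_Qa^\#=-F_a$, where $F_a=da^\#-a^\#Q$ is the *defect*.

A family of fields parametrized by a Q-manifold $S$ intertwines $Q_S$ with $s_Q$ exactly when it is a Q-morphism $S\times T[1]Z\to L$. Coordinates of $S$ of positive degree supply ghosts, and those of negative degree supply antifields. We therefore study the set $\mathrm{Hom}_Q(X,L)$ of Q-morphisms from a general Q-manifold $X$, called the *source*.

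Let $\mathbb A^k\subset\mathbb R^{k+1}$ be the affine hull of the standard simplex. The symmetries generated by $s_Q$ form the simplicial set
$$\mathrm{Flow}(X)_k=\mathrm{Hom}_Q(X\times T[1]\mathbb A^k,L).\tag{1.1}$$
A 1-simplex has the form $a_u+du\,\lambda_u$, where each $a_u$ is a Q-morphism and
$$\partial_ua^i=Q_X\lambda^i+\lambda^j(\partial_jQ^i)(a).$$
This is the flow of the infinitesimal gauge transformation with parameter $\lambda$. Formula (1.1) is the integration procedure of Sullivan, Ševera and Henriques [4, 5, 6].

### 1.2 Simplicial homotopies

A *Lie quasi-groupoid* is a simplicial manifold $G$ whose horn maps $G_n\to\mathrm{Hom}(\Lambda^n_i,G)$ are surjective submersions. It is a *Lie $q$-groupoid* if they are diffeomorphisms for $n>q$. We denote face maps by $f_i$, the underlying simplicial set by $G^\delta$, and the fat geometric realization by $\|G\|$.

Differentiating the mapping objects $G^{\Delta^n}$ gives a simplicial NQ-manifold
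$$L_n=\mathsf{Lie}(G^{\Delta^n})[1],$$
whose body is $G$. From now on the target in (1.1) is $L_0=\mathsf{Lie}\,G[1]$. The finite gauge transformations of all orders form the simplicial set
$$\mathrm{Gau}(X)_n=\mathrm{Hom}_Q(X,L_n).$$
The two kinds of symmetry together generate
$$\mathrm{Mix}(X)_n=\mathrm{Hom}_Q(X\times T[1]\mathbb A^n,L_n).$$
All three simplicial sets have the same vertices, and there are natural maps $\mathrm{Flow}(X)\to\mathrm{Mix}(X)\leftarrow\mathrm{Gau}(X)$.

Write $\dot\sigma=f_0$ and $\dot\tau=f_1$ for the two maps $L_1\to L_0$. In [1, subsect. 3.4] a family $p_t:L_0\to L_1$, $t\in\mathbb R[-1]$, is sought such that
$$\dot\sigma\circ p_t=\mathrm{id},\qquad\dot\tau\circ p_t=\mathrm{id}+tQ.\tag{1.2}$$
It is constructed there up to simplicial degree two. The general case is left open, as is the relation between BRST symmetry and finite symmetry.

### 1.3 The comparison theorem

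For $y\in G_0$, the *source fibre* $F_y$ is the simplicial manifold
$$(F_y)_n=\{w\in G_{n+1}: f_{n+1}w\text{ is the totally degenerate simplex at }y\}.$$
For the nerve of a Lie groupoid, this is the manifold of arrows with one end fixed at $y$.

A point $x$ of $X$ is a *zero* of $Q_X$ if the inclusion $\mathrm{pt}\to X$ at $x$ is a Q-morphism. Every point of an NQ-manifold is a zero. A subscript $x$ denotes germs at $x$.

**Theorem.** *Let $G$ be a Lie quasi-groupoid, $X$ a source and $x$ a zero of $Q_X$.*

*(a) If $X$ is an NQ-manifold, then $\mathrm{Gau}(X)_x$ is a Kan complex and $\mathrm{Gau}(X)_x\to\mathrm{Mix}(X)_x$ is a weak equivalence. In particular $\mathrm{Mix}(\mathrm{pt})\simeq G^\delta$.*

*(b) For every $X$, restriction to $x$ gives a homotopy cartesian square*
$$\begin{array}{ccc}\mathrm{Flow}(X)_x&\longrightarrow&\mathrm{Mix}(X)_x\\ \downarrow&&\downarrow\\ \mathrm{Flow}(\mathrm{pt})&\longrightarrow&\mathrm{Mix}(\mathrm{pt}).\end{array}\tag{1.3}$$
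*The homotopy fibre of the top map over a field $a$ is weakly equivalent to $\|F_{a(x)}\|$.*

Part (a) says that BRST flows integrate to simplicial homotopies. Part (b) says that simplicial homotopies add only a topological term to BRST symmetry. This term does not depend on the gauge fields, ghosts or antifields. The hypothesis on $X$ in (a) cannot be dropped (Example 3.4).

We also prove (1.2) for every $G$ (Proposition 2.3) and draw two consequences from the theorem.

* If $G_0$ is a point, every manifold $Z$ has a homotopy fibre sequence
$$\mathrm{Flow}(T[1]Z)\to\{\text{flat }G\text{-bundles on }Z\}\to\mathrm{Map}(Z,\|G\|).$$
Corollary 3.2 also covers general $G_0$ and includes ghosts and antifields.
* A Lie $q$-groupoid is the $q$-truncated Sullivan integration of its algebroid, via the natural map, if and only if its source fibres are $q$-connected (Corollary 3.3).

### 1.4 Earlier work

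The simplicial definition of gauge transformations is due to Jurčo, Saemann and Wolf [3], who had treated Lie 2-groups in [7]. They remarked that flows reach only an identity component. Part (b) computes what is missed.

Several special cases are known. For a Lie group, $\mathrm{Flow}(\mathrm{pt})$ is the classical fibre of $BG^\delta\to BG$ [8]. For Lie groupoids see [9, 10], and for strict Lie 2-groups see [11]. Henriques [6] computed the homotopy groups of the integration of an $L_\infty$-algebra. Explicit smaller models of the space of flows exist under nilpotence or weight hypotheses [12, 13]. Non-abelian Poincaré lemmas related to our Proposition 2.7 appear in [14, 15].

For general $G$, Ševera's differentiation [16] was put on a complete footing in [17, 18, 19]. The papers [18, 19] compare $G$ with its algebroid at the level of cochains and forms, and [18] proves a van Est isomorphism. Rogers and Wolfson [20] prove Lie's third theorem for $L_\infty$-algebras and announce the second theorem in that one-object case.

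Nuiten [21] obtained van Est and Lie II theorems for derived stacks, using formal moduli problems; see also [22]. Schreiber [23] describes flat bundles abstractly as maps to $G^\delta$. We therefore claim no priority for that description of flat bundles, or for the bare existence of integrating morphisms in Corollary 3.3. To our knowledge, the comparison of $\mathrm{Flow}$ with $\mathrm{Gau}$ for general $G$, and the computation of its fibre, are new.

### 1.5 Plan of the paper

Sect. 2 studies the local structure of $L_\bullet$. It proves (1.2), a normal form for the face maps, and a Poincaré lemma. Sect. 3 proves the theorem and its corollaries and ends with examples.

### 1.6 Outlook

We take $G$ as given and do not decide which $L_\infty$-algebroids are integrable. The theorem concerns the BV field space at solutions of the equation $F_a=0$. For arbitrary non-flat fields we obtain the covariance law (2.3), but no moduli statement. Such a statement would presumably require adjusted connections, on which see [24].

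## 2. The simplicial NQ-manifold of gauge transformations

Manifolds are finite dimensional, Hausdorff and second countable. N-manifolds have finitely many coordinates in each degree. A source is either an NQ-manifold or a finite dimensional $\mathbb Z$-graded Q-manifold. In the latter case, functions are formal power series in the coordinates of non-zero degree. A morphism from a source into a chart is given by arbitrary functions of the appropriate degrees whose body lies in the chart.

### 2.1 Lie differentiation

Let $\Theta$ be the nerve of the pair groupoid of $\mathbb R[-1]$. Thus $\Theta_p$ has coordinates $\theta_0,\dots,\theta_p$ of degree $-1$. We use the following result [16, 17, 18].

*To each Lie quasi-groupoid $H$ there is functorially associated an NQ-manifold $\mathsf{Lie}\,H[1]$, with body $H_0$, having two properties.*

**(D1)** *Graded morphisms $Y\to\mathsf{Lie}\,H[1]$ correspond naturally to simplicial morphisms $Y\times\Theta\to H$. The universal one, $\exp$, satisfies $Q\exp^*\phi=\sum_i\partial_{\theta_i}\exp^*\phi$ for $\phi\in C^\infty(H_p)$.*

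**(D2)** *Let $\mathfrak m_y$ be the ideal of functions vanishing at $y\in H_0$. The complex $(\mathfrak m_y/\mathfrak m_y^2,Q)$ is naturally dual to the normalized complex of the simplicial vector space $T_yH_\bullet$.*

We need (D1) only when $Y$ is a product of an N-manifold and copies of $\mathbb R[-1]$. Property (D2) can be read off from [18], where differentiation is shown to be left adjoint to the denormalization of dg algebras. One tests the adjunction on the algebras $\mathbb R\oplus M$ with $M^2=0$.

As $y$ varies, the spaces $\mathfrak m_y/\mathfrak m_y^2$ form a complex of vector bundles. We call it the cotangent complex, and we call the class of a function in it the *linear part* of that function.

Homogeneous functions form a chart if those of degree zero form a chart of the body and, in each positive degree, the linear parts form a frame. Indeed, one can then solve for the old coordinates degree by degree.

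### 2.2 Mapping objects and their tangent complexes

An inclusion of finite simplicial sets is an *expansion* if it is a finite composite of pushouts of horn inclusions. A simplicial set is *collapsible* if it is an expansion of a vertex. Horns and simplices are collapsible, and the inclusion of a face in a simplex is an expansion. We also use the standard prism lemma [25, sect. 3].

**(E)** *If $K\subset K'$ is an expansion and $J\subset J'$ is any inclusion of finite simplicial sets, then $J\times K'\cup J'\times K\subset J'\times K'$ is an expansion.*

Put $G(K)=\mathrm{Hom}(K,G)$. For collapsible $K$, this is an iterated pullback along submersions. It is therefore a manifold, and it is the same limit in the category of graded manifolds. Expansions of collapsible sets induce surjective submersions.

**Lemma 2.1.** *For collapsible $K$, the manifolds $(G^K)_p=G(\Delta^p\times K)$ form a Lie quasi-groupoid. It is a Lie $q$-groupoid if $G$ is.*

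*Proof.* By (E), $\Delta^p\times K$ and $\Lambda^p_i\times K$ are expansions of $\Delta^p$ and $\Lambda^p_i$, so they are collapsible. By (E) again, the inclusion between them is an expansion. This proves the first claim.

Every simplex outside $\Lambda^p_i\times K$ has dimension at least $p-1$. Hence only horns $\Lambda^m_j$ with $m\ge p$ are filled, which proves the second claim. ∎

In particular $G^{\Delta^1}$ has finite degree when $G$ does, contrary to a remark in [1]. We put $L(K)=\mathsf{Lie}(G^K)[1]$, so that $L_n=L(\Delta^n)$.

For any finite $J$ and $h\in G(J)$, let $T_hG(J)$ be the vector space of simplicial maps $J\to TG$ lying over $h$. This is the usual tangent space when $J$ is collapsible. The construction takes colimits in $J$ to limits. It takes expansions to surjections, because the horn maps are submersions.

For any finite $K$ and $g\in G(K)$, let $N(K)$ be the normalized complex of the simplicial vector space $p\mapsto T_{g\circ\mathrm{pr}}G(\Delta^p\times K)$. For $p\ge1$, the space $N_p(K)$ consists of the tangent vectors vanishing on $\Lambda^p_p\times K$. For collapsible $K$, (D2) identifies $N(K)$ with the dual of the cotangent complex of $L(K)$ at $g$.

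**Lemma 2.2.** *Let $K\subset K'$ and $g\in G(K')$.*

*(i) The restriction $N_p(K')\to N_p(K)$ is onto for $p\ge1$.*

*(ii) If $K\subset K'$ is an expansion, then $N(K')\to N(K)$ is onto in all degrees and has acyclic kernel.*

*Proof.* (i) Extend an element of $N_p(K)$ by zero on $\Lambda^p_p\times K'$. Then extend it along $\Lambda^p_p\times K'\cup\Delta^p\times K\subset\Delta^p\times K'$, which is an expansion by (E).

(ii) By (E), the inclusion $\partial\Delta^p\times K'\cup\Delta^p\times K\subset\Delta^p\times K'$ is an expansion for all $p\ge0$. So the map of simplicial vector spaces is a trivial Kan fibration. It is thus surjective with contractible kernel, and normalization is exact. ∎

### 2.3 The BRST homotopy in all degrees

Translation of $\Theta$ is canonically homotopic to the identity. This gives (1.2), together with all its higher coherences.

**Proposition 2.3.** *There is a natural simplicial morphism $P:L_0\times\Theta\to L_\bullet$ with $P_0(\,\cdot\,;t)=\mathrm{id}+tQ$. The family $p_t=P_1(\,\cdot\,;t,0)$ satisfies (1.2).*

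*Proof.* Write $p$-simplices of $\Delta^n$ as sequences $i_0\le\dots\le i_p$, and let $t_0,\dots,t_n$ be the coordinates of $\Theta_n$. Define $m_n:\Theta_n\times\Theta\times\Delta^n\to\Theta$ by
$$m_n(t;\theta_0,\dots,\theta_p;i_0,\dots,i_p)=(\theta_0+t_{i_0},\dots,\theta_p+t_{i_p}).$$
Faces and degeneracies delete or repeat entries. So $m_n$ is simplicial in $p$ and compatible with maps $[n']\to[n]$.

By (D1), $\exp\circ(\mathrm{id}\times m_n)$ corresponds to a morphism $P_n:L_0\times\Theta_n\to L_n$, and the $P_n$ form a simplicial morphism. Since $t^2=0$,
$$(\exp^*\phi)(\theta_0+t,\dots,\theta_p+t)=\Big(1+t\sum_i\partial_{\theta_i}\Big)\exp^*\phi=(1+tQ)\exp^*\phi.$$
This identifies $P_0$. Finally, $f_0P_1(\,\cdot\,;t,0)=P_0(\,\cdot\,;0)$ and $f_1P_1(\,\cdot\,;t,0)=P_0(\,\cdot\,;t)$. ∎

In the notation of [1], $p_t$ sends $g$ to the homotopy with components
$$h^p{}_j(\theta_0,\dots,\theta_p)=g^{p+1}(\theta_0+t,\dots,\theta_j+t,\theta_j,\dots,\theta_p).\tag{2.1}$$
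Inserting the expansions of $g^1$ and $g^2$ given there yields $\beta=\varsigma^1(\gamma)+t\xi_0$ and $\chi^1{}_i=d_{i*}\xi_0-(-1)^it\xi_1$, in agreement with [1].

### 2.4 A normal form and finite gauge transformations

**Proposition 2.4.** *Let $K\subset K'$ be an expansion of collapsible sets. Every point of $G(K')$ has a neighbourhood $O\times V_0$ on which there is an isomorphism of NQ-manifolds over $L(K)$*
$$L(K')|_{O\times V_0}\cong L(K)|_O\times T[1]V.\tag{2.2}$$
*Here $O\subset G(K)$ is open, and $V$ is the product of a ball $V_0$ with a graded vector space whose coordinates have positive degree.*

*Proof.* Choose a product chart $O\times V_0$ for the submersion $G(K')\to G(K)$. Take $O$ to be a ball carrying coordinates $y$ of $L(K)$. Let $v_0$ be the coordinates of $V_0$.

Let $(R,\delta)$ be the quotient of the cotangent complex of $L(K')$ by the pullback of that of $L(K)$. By Lemma 2.2(ii), $0\to R^0\to R^1\to\cdots$ is a fibrewise exact complex of vector bundles. By induction on $p$, each $\delta:R^p\to R^{p+1}$ has constant rank.

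We can therefore choose subbundles with $C^0=R^0$ and $R^p=\delta C^{p-1}\oplus C^p$. The map $\delta$ is injective on each $C^p$. The $C^p$ are trivial, because $O\times V_0$ is contractible.

The linear parts of the $v_0$ frame $C^0$. For $p\ge1$, choose degree $p$ functions $v_p$ whose linear parts project to a frame of $C^p$. By the criterion of subsect. 2.1, $(y,v,Qv)$ is a chart. In it, $Q$ is the sum of the vector field of $L(K)$ and the de Rham differential of $V$. ∎

For any source $X$, a Q-morphism into the chart (2.2) is thus a Q-morphism $X\to L(K)|_O$ together with an *unconstrained* graded morphism $X\to V$.

Apply this to $\dot\sigma:L_1\to L_0$. The coordinates $v$ are then finite gauge parameters, and they also act off shell. For arbitrary graded morphisms $a:X\to L_0|_O$ and $\epsilon:X\to V$, put $\gamma=(a,\epsilon,Q_X\epsilon)$ and $a'=\dot\tau\circ\gamma$. The defect $Q_X\gamma^*-\gamma^*Q$ vanishes on $v$ and $Qv$, and it equals $F_a$ on $y$. The chain rule gives
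$$F_{a'}f=\sum_j(F_ay^j)\,\gamma^*\frac{\partial(\dot\tau^*f)}{\partial y^j}.\tag{2.3}$$
Thus curvatures transform covariantly in every degree.

Some such restriction on $\gamma$ is necessary. For a Lie group with Lie algebra $\mathfrak g$, the map $(\dot\sigma,\dot\tau):L_1\to\mathfrak g[1]\times\mathfrak g[1]$ is a product projection. Unrestricted graded morphisms $\gamma$ would relate any two connections.

**Corollary 2.5.** *If $X$ is an NQ-manifold, then $\mathrm{Gau}(X)_x$ is a Kan complex.*

*Proof.* By (D1), a graded morphism $a:X\to L(\Lambda^n_i)$ is a compatible family of morphisms $X\to L_m$ indexed by the simplices of the horn. It is a Q-morphism when the two morphisms $a\circ(\mathrm{id}+tQ_X)$ and $(\mathrm{id}+tQ)\circ a$ from $X\times\mathbb R[-1]$ agree. This condition can also be tested simplex by simplex.

So a horn in $\mathrm{Gau}(X)_x$ is a germ of a Q-morphism $X\to L(\Lambda^n_i)$. Fill its value at $x$ in $G$. Then use the chart (2.2) at the filler, with $v$ constant. ∎

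### 2.5 The Poincaré lemma

We next solve the parallel transport equations on all faces of a simplex at once. The space $G(\partial\Delta^n)$ need not be a manifold, so degree zero coordinates cannot always be adapted to the boundary. Coordinates of positive degree can be, and this will suffice.

For non-empty $\mu\subset[n]$, let $\Delta^\mu$ be the corresponding face and put $L_\mu=L(\Delta^\mu)$.

**Lemma 2.6.** *Let $g\in G_n$ have faces $g_\mu$. There are functions $\xi^\alpha_\mu$ of positive degree on $L_\mu$, defined near $g_\mu$, with the following property. For each $\mu$, the pullbacks of the $\xi^\alpha_\nu$ with $\nu\subset\mu$ form a full system of positive degree coordinates of $L_\mu$ near $g_\mu$.*

*Proof.* Fix $p\ge1$. At each point of $G(\Delta^\mu)$, let $C_\mu$ be the kernel of $N_p(\Delta^\mu)\to N_p(\partial\Delta^\mu)$. Build $\Delta^\mu$ by attaching its faces one at a time, in order of dimension. By Lemma 2.2(i), attaching $\Delta^\nu$ to a subcomplex $J$ gives an exact sequence
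$$0\to C_\nu\to N_p(J\cup\Delta^\nu)\to N_p(J)\to0.\tag{2.4}$$
Hence $\dim N_p(\Delta^\mu)=\sum_{\nu\subset\mu}\dim C_\nu$. By induction, $\dim C_\mu$ is locally constant.

Now $C_\mu$ is the joint kernel of the smooth bundle maps induced by the proper faces, so it is a vector bundle. On a ball around $g_\mu$, chosen independently of $p$, take degree $p$ functions whose linear parts restrict to a frame of $C_\mu^*$. By (2.4), these functions have the required property. ∎

**Proposition 2.7.** *Let $X$ be an NQ-manifold and $Y=X\times T[1]\mathbb R$. The restriction map $\mathrm{Gau}(Y)_{(x,0)}\to\mathrm{Gau}(X)_x$ is a trivial Kan fibration.*

*Proof.* We are given a germ $b:X\to L_n$ and compatible germs $a_\mu:Y\to L_\mu$ for the proper faces $\mu$. All are Q-morphisms, and the $a_\mu$ restrict on $X$ to the faces of $b$. We must extend $b$ to a Q-morphism $a:Y\to L_n$ with faces $a_\mu$. As in [2, 26], we use the flow of a $Q$-exact vector field.

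*The vector fields.* Let $u,du$ be the coordinates of $T[1]\mathbb R$ and put $\iota=\partial/\partial(du)$, so that $[Q_Y,\iota]=\partial_u$. Apply Lemma 2.6 at $g=b(x)$. Define functions on $Y$ by
$$\lambda^\alpha_\nu=\iota\,a_\nu^*\xi^\alpha_\nu\quad(\nu\ne[n]),\qquad\lambda^\alpha_{[n]}=0.$$
On $Y\times L_\mu$, with its total differential $Q$, put
$$I_\mu=\iota+\sum_{\nu\subset\mu}\sum_\alpha\lambda^\alpha_\nu\frac{\partial}{\partial\xi^\alpha_\nu},\qquad W_\mu=[Q,I_\mu].$$

The vector field $I_\mu$ has degree $-1$. On an N-manifold, every such vector field kills the functions of degree zero. Relations between them can therefore be checked on positive degree coordinates alone. This gives two facts.

1. For $\nu\subset\mu$, the projection $Y\times L_\mu\to Y\times L_\nu$ relates $I_\mu$ to $I_\nu$. Being a Q-morphism, it also relates $W_\mu$ to $W_\nu$.
2. For proper $\mu$, the graph $\hat a_\mu:Y\to Y\times L_\mu$ relates $\iota$ to $I_\mu$. Being a Q-morphism, it also relates $\partial_u$ to $W_\mu$.

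*The extension.* Write $I$ and $W$ for $I_{[n]}$ and $W_{[n]}$. A degree zero vector field on an N-manifold has a unique local flow. The flow equation is an ordinary differential equation on the body, followed by a linear inhomogeneous equation in each positive degree. The linear equations do not shrink the domain of existence.

Let $c_0:X\to Y\times L_n$ be the graph of $b$ at $u=du=0$. Let $c_u$ be its image under the flow of $W$, so that $\partial_uc_u^*=c_u^*W$. Each $c_u$ is a Q-morphism, because $[Q,W]=0$. Define
$$\hat a^*f=c_u^*f+du\;c_u^*(If).\tag{2.5}$$
This is an algebra morphism, since $I$ is an odd derivation. Moreover,
$$Q_Y\hat a^*f=c_u^*Qf+du\;c_u^*(W-QI)f=c_u^*Qf+du\;c_u^*IQf=\hat a^*Qf.$$
So the $L_n$-component $a$ of $\hat a$ is a Q-morphism extending $b$.

*The faces.* Let $\mu$ be proper, and let $c_{\mu,u}:X\to Y\times L_\mu$ be the restriction of $\hat a_\mu$ to $du=0$ at fixed $u$. By fact 2, it solves the flow equation of $W_\mu$. By fact 1, so does the projection of $c_u$. They agree at $u=0$, so they are equal.

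Every function $\varphi$ on $Y$ equals $\varphi|_{du=0}+du\,\iota\varphi$. By fact 2 it follows that
$$\hat a_\mu^*f=c_{\mu,u}^*f+du\;c_{\mu,u}^*(I_\mu f).$$
By fact 1, this is the projection of (2.5). Hence $a$ has the prescribed faces. ∎

Apply the proposition once for each coordinate of a manifold $M$. It follows that pullback
$$\mathrm{Gau}(X)_x\longrightarrow\mathrm{Gau}(X\times T[1]M)_{(x,m)}\tag{2.6}$$
is a section of a trivial fibration. It is therefore a weak equivalence, for every NQ-manifold $X$ and every $m\in M$.

## 3. BRST flows and finite gauge symmetry

We now combine the local results of sect. 2 with the homotopy theory of smooth families.

### 3.1 The shape of a simplicial presheaf

A map of simplicial presheaves on manifolds is a *local equivalence* if it is a weak equivalence on germs at every point of every manifold. A *stack* is a simplicial presheaf satisfying descent for open hypercovers. Every simplicial presheaf is locally equivalent to its associated stack.

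The *shape* $\Pi\mathcal P$ is the diagonal of $\mathcal P(\mathbb A^\bullet)$. We call a map a *$\Pi$-equivalence* if $\Pi$ takes it to a weak equivalence. The following facts are known; see [23, 27, 28].

**(S1)** *$\Pi$ preserves finite products and homotopy colimits. A map that is a $\Pi$-equivalence in each simplicial degree is a $\Pi$-equivalence. For a simplicial manifold $H$, one has $\Pi H\simeq\|H\|$.*

**(S2)** *Smooth homotopies induce simplicial homotopies. In particular, a presheaf of $C^\infty$-modules has contractible shape.*

Indeed, a $k$-simplex of $\Delta^1$ determines an affine map $\mathbb A^k\to\mathbb A^1$, which serves as the homotopy parameter. A module is contracted by scaling.

**(S3)** *The stack associated with a constant presheaf $K$ is $\mathrm{Map}(-,K)$. Local equivalences are $\Pi$-equivalences.*

Indeed, $\mathrm{Map}(-,K)$ satisfies hyperdescent [29] and is locally equivalent to $K$. The assignment $K\mapsto\mathrm{Map}(-,K)$ is the derived right adjoint of $\Pi$.

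**(S4)** *Let $\mathcal R$ be locally equivalent to a constant presheaf $K$, and let $\mathcal P'\to\mathcal R$ be a Kan fibration on germs. For any $\mathcal P\to\mathcal R$, the shape of $\mathcal P\times_{\mathcal R}\mathcal P'$ is the homotopy fibre product of the shapes.*

To see this, pass to associated stacks, which does not change shapes. The square is homotopy cartesian on germs, so it becomes homotopy cartesian on every $\mathbb A^k$. Its base there is $K$, independently of $k$. Realization commutes with products and with taking homotopy fibres over the fixed space $K$.

**(S5)** *If $\mathcal P$ is a sheaf of sets, then $Z\mapsto\mathcal P(Z\times\mathbb A^\bullet)$ is naturally equivalent to $\mathrm{Map}(Z,\Pi\mathcal P)$, and so is a stack.*

This is a case of the main theorem of [28].

Using compact geometric simplices in (1.1), as in [6], gives the same homotopy type. Consider forms on the product of $\mathbb A^j$ with a compact $k$-simplex, and apply the argument of (S2) in each index separately.

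### 3.2 Proof of the theorem

Fix a source $X$ and a zero $x$. Define presheaves of sets on manifolds by
$$L_n^X(M)=\operatorname*{colim}_{U\ni x}\mathrm{Hom}_Q(X|_U\times T[1]M,L_n).$$
By definition,
$$\Pi L_0^X=\mathrm{Flow}(X)_x,\qquad\Pi L^X_\bullet=\mathrm{Mix}(X)_x.$$
The germs of $L^X_\bullet$ at $m\in M$ form $\mathrm{Gau}(X\times T[1]M)_{(x,m)}$. Restricting the body map to $\{x\}\times M$ defines $\mathrm{ev}:L^X_n\to G_n$.

*Proof of (a).* The Kan property is Corollary 2.5. By (2.6), the map from the constant presheaf $\mathrm{Gau}(X)_x$ to $L^X_\bullet$ is a local equivalence. Apply $\Pi$ and use (S3). ∎

For (b), we first show that the only part of a gauge parameter that contributes to the shape is its value at $x$.

**Lemma 3.1.** *Let $\mathcal P\to L^X_n$ be any map of presheaves of sets. Then*
$$\mathcal P\times_{L^X_n}L^X_{n+1}\longrightarrow\mathcal P\times_{G_n}G_{n+1}$$
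*is a $\Pi$-equivalence, where both fibre products are taken along $f_{n+1}$.*

*Proof.* Write the map as $\mathcal E\to\mathcal Q$. For open $B\subset G_{n+1}$, let $\mathcal E_B$ and $\mathcal Q_B$ consist of the elements whose associated map $M\to G_{n+1}$ lands in $B$.

Suppose first that $B$ lies in a chart (2.2) for $f_{n+1}:L_{n+1}\to L_n$, with parameter coordinates $v^\alpha$. Let $\mathcal E'_B\subset\mathcal E_B$ consist of the elements having a representative that sends all of $U\times M$ into $B$. By continuity, this inclusion is bijective on germs.

Let $\mathcal N(M)$ be the colimit, over $U\ni x$, of the spaces of tuples $(w^\alpha)$ of functions on $X|_U\times T[1]M$ such that $w^\alpha$ has the degree of $v^\alpha$ and its body vanishes on $\{x\}\times M$. This is a presheaf of $C^\infty$-modules.

To an element of $\mathcal E'_B$ with second component $e$, associate
$$w^\alpha=e^*v^\alpha-(\mathrm{ev}\,e)^*v^\alpha.$$
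The second term is a function on $M$, and is zero if $v^\alpha$ has positive degree. We obtain a map $\mathcal E'_B\to\mathcal Q_B\times\mathcal N$ over $\mathcal Q_B$. It is bijective on germs, because by (2.2) a lift along $f_{n+1}$ is the same as a free choice of the functions $e^*v^\alpha$. By (S1)–(S3), $\mathcal E_B\to\mathcal Q_B$ is a $\Pi$-equivalence.

Now cover $G_{n+1}$ by such sets $B_i$. Their finite intersections are again of this kind. So the map of Čech objects, given in degree $k$ by
$$\coprod\mathcal E_{B_{i_0}\cap\dots\cap B_{i_k}}\longrightarrow\coprod\mathcal Q_{B_{i_0}\cap\dots\cap B_{i_k}},$$
is a $\Pi$-equivalence by (S1).

The augmentations of these objects to $\mathcal E$ and $\mathcal Q$ are local equivalences. Indeed, the fibre over a germ is the nerve of the pair groupoid of a non-empty set of indices. The lemma follows from (S3). ∎

*Proof of (b).* We use the décalage, which also underlies the van Est theorem of [18]. For a simplicial set $\mathcal K$, let $(\mathrm{Dec}\,\mathcal K)_n=\mathcal K_{n+1}$, with the last face and degeneracy omitted. The inclusion of the vertices factors as
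$$\mathcal K_0\longrightarrow\mathrm{Dec}\,\mathcal K\xrightarrow{\ f_{n+1}\ }\mathcal K.$$
The first map is a homotopy equivalence, by the extra degeneracy. The second is a Kan fibration if $\mathcal K$ is Kan, since a lifting problem for $\Lambda^n_i$ is a horn $\Lambda^{n+1}_i$ in $\mathcal K$.

Put $\mathcal K=L^X_\bullet$ and $\mathcal R=L^{\mathrm{pt}}_\bullet$. Since $x$ is a zero of $Q_X$, restriction to $x$ defines a map $\mathcal K\to\mathcal R$. By Corollary 2.5 and (2.6), $\mathcal R$ has Kan germs and is locally equivalent to the constant presheaf $G^\delta$. By (S4),
$$\Pi(\mathcal K\times_{\mathcal R}\mathrm{Dec}\,\mathcal R)\simeq\mathrm{Mix}(X)_x\times^h_{\mathrm{Mix}(\mathrm{pt})}\mathrm{Flow}(\mathrm{pt}).$$

In degree $n$, the map $\mathrm{Dec}\,\mathcal K\to\mathcal K\times_{\mathcal R}\mathrm{Dec}\,\mathcal R$ is the first arrow in
$$L^X_{n+1}\longrightarrow L^X_n\times_{L^{\mathrm{pt}}_n}L^{\mathrm{pt}}_{n+1}\longrightarrow L^X_n\times_{G_n}G_{n+1}.$$
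Take $\mathcal P=L^X_n$ in Lemma 3.1. Applied to the source $X$, the lemma shows that the composite is a $\Pi$-equivalence. Applied to the source $\mathrm{pt}$, it shows the same for the second arrow. So the first arrow is a $\Pi$-equivalence for every $n$. Since $\Pi\,\mathrm{Dec}\,\mathcal K\simeq\mathrm{Flow}(X)_x$, the square (1.3) is homotopy cartesian.

It remains to compute the homotopy fibre of the bottom map of (1.3) over $y=a(x)$. By (S4), it is the shape of $\{y\}\times_{\mathcal R}\mathrm{Dec}\,\mathcal R$. Lemma 3.1 with $\mathcal P=\{y\}$ shows that
$$\mathrm{ev}:\{y\}\times_{\mathcal R}\mathrm{Dec}\,\mathcal R\longrightarrow\{y\}\times_G\mathrm{Dec}\,G=F_y\tag{3.1}$$
is a $\Pi$-equivalence in each degree. The fibre is therefore $\|F_y\|$. ∎

### 3.3 Large gauge transformations

Let $\mathrm{Flat}_G$ be the stack associated with $Z\mapsto\mathrm{Gau}(T[1]Z)$. Its objects are flat $G$-bundles, that is, local solutions of $F_a=0$ glued by simplicial homotopies.

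To include ghosts and antifields, let $S$ be a source whose body is a single point, at which $Q_S$ vanishes. Let $\mathrm{Flat}^S_G$ be the stack associated with $Z\mapsto\mathrm{Mix}(S\times T[1]Z)$. By part (a) of the theorem, $\mathrm{Flat}^{\mathrm{pt}}_G\simeq\mathrm{Flat}_G$. There is a natural integration map
$$\mathrm{hol}:\mathrm{Flow}(S\times T[1]Z)\longrightarrow\mathrm{Flat}^S_G(Z).$$
Its domain consists of globally defined fields and flows.

**Corollary 3.2.** *Let $Z$ be any manifold.*

*(i) The map $\mathrm{hol}$ is equivalent to $\mathrm{Map}(Z,\mathrm{Flow}(S))\to\mathrm{Map}(Z,\mathrm{Mix}(S))$. In particular $\mathrm{Flat}_G(Z)\simeq\mathrm{Map}(Z,G^\delta)$.*

*(ii) Each homotopy fibre of $\mathrm{hol}$ is the space of sections of a fibration over $Z$ with fibres $\|F_y\|$. If all $\|F_y\|$ are $(\dim Z)$-connected, then $\mathrm{hol}$ is bijective on $\pi_0$.*

*(iii) If $G_0$ is a point, there is a homotopy fibre sequence*
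$$\mathrm{Flow}(S\times T[1]Z)\longrightarrow\mathrm{Flat}^S_G(Z)\longrightarrow\mathrm{Map}(Z,\|G\|).$$

*Proof.* (i) If $Z$ is a ball, then by (S2) the maps $\mathrm{Flow}(S)\to\mathrm{Flow}(S\times T[1]Z)$ and $\mathrm{Mix}(S)\to\mathrm{Mix}(S\times T[1]Z)$ are homotopy equivalences. Both presheaves in $Z$ are thus locally equivalent to constant ones, compatibly with the map between them. Their associated stacks are given by (S3). The first presheaf is already a stack, by (S5).

(ii) This follows from (i), part (b) of the theorem, and obstruction theory.

(iii) Write $F$ for the unique source fibre. The map $\mathrm{Dec}\,G\to G$ is a Kan fibration on germs, and its domain is equivalent to a point. So $F$ is the loop object of the connected stack $G$.

The stack $G$ is then the realization of the bar construction of the group object $F$ [30, subsect. 7.2.2]. By (S1) and (S3), $\|G\|$ is the classifying space of the group object $\|F\|$. Hence $\|F\|\to\|\mathrm{Dec}\,G\|\to\|G\|$ is a homotopy fibre sequence.

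Evaluation maps $\Pi\,\mathrm{Dec}\,\mathcal R\to\Pi\mathcal R$ to $\|\mathrm{Dec}\,G\|\to\|G\|$. On homotopy fibres it induces the equivalence (3.1). As $\Pi\mathcal R$ is connected, this square is homotopy cartesian. Pasting it to (1.3) gives a fibre sequence $\mathrm{Flow}(S)\to\mathrm{Mix}(S)\to\|G\|$. Now apply $\mathrm{Map}(Z,-)$. ∎

Let $G_0$ be a point and $a$ a flat field on $Z$. Part (iii) gives the exact sequence
$$\pi_1(\mathrm{Flat}_G(Z),a)\to[Z,\Omega\|G\|]\to\pi_0\mathrm{Flow}(T[1]Z)\to\pi_0\mathrm{Flat}_G(Z)\to[Z,\|G\|].\tag{3.2}$$
So $[Z,\Omega\|G\|]$ is the group of large gauge transformations. The BRST orbits within the gauge class of $a$ correspond to the cosets of the image of the first map. A flat bundle comes from a globally defined field exactly when its map to $\|G\|$ is null-homotopic.

### 3.4 Recovering a groupoid from its algebroid

Take the source to be an ordinary manifold $M$ with $Q=0$. Then $\mathrm{Gau}(M)_n=C^\infty(M,G_n)$, so $\mathrm{Gau}$ presents the stack of $G$. Let $\int\mathsf{Lie}\,G$ be the stack associated with $M\mapsto\mathrm{Flow}(M)$. It depends only on the NQ-manifold $L_0$. Part (a) of the theorem gives a natural morphism of stacks
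$$\mathrm{hol}_G:\textstyle\int\mathsf{Lie}\,G\longrightarrow G.$$
We write $\tau_{\le r}$ for $r$-truncation, and we read $r=\infty$ as no truncation.

**Corollary 3.3.** *Let $0\le r\le\infty$.*

*(i) If all $\|F_y\|$ are $r$-connected, then $\tau_{\le r}\mathrm{hol}_G$ is an equivalence. If $G$ is a Lie $r$-groupoid, the converse also holds.*

*(ii) Two Lie $r$-groupoids with $r$-connected source fibres and isomorphic algebroids present equivalent stacks.*

*(iii) Let $G$ have $r$-connected source fibres and let $H$ be a Lie $r$-groupoid. For each Q-morphism $\phi:\mathsf{Lie}\,G[1]\to\mathsf{Lie}\,H[1]$, there is a morphism of stacks $\Phi:G\to H$ with a homotopy $\Phi\circ\mathrm{hol}_G\simeq\mathrm{hol}_H\circ\int\phi$. The pair is unique up to contractible choice.*

*Proof.* By the theorem, the homotopy fibres of $\mathrm{hol}_G$ on germs are exactly the spaces $\|F_y\|$. If these are $r$-connected, the map is bijective on $\pi_i$ for $i\le r$.

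Conversely, the germs of a Lie $r$-groupoid have $\pi_{r+1}=0$. If the map is bijective on $\pi_i$ for $i\le r$, the long exact sequence then forces its fibres to be $r$-connected. This proves (i), and (ii) follows.

For (iii), the stack $H$ is $r$-truncated. By (i), composition with $\mathrm{hol}_G$ is therefore an equivalence $\mathrm{Map}(G,H)\to\mathrm{Map}(\int\mathsf{Lie}\,G,H)$. ∎

For $r=1$, part (i) recovers, at the level of stacks, the path description of the source simply connected groupoid [9].

### 3.5 Some examples

**Example 3.1. Abelian $q$-form theory.** Let $G=K(U(1),q)$. Then $L_0=\mathbb R[q]$ and $\|G\|\simeq K(\mathbb Z,q+1)$. The sequence (3.2) takes the familiar form
$$H^{q-1}(Z,U(1))\to H^q(Z,\mathbb Z)\to H^q(Z,\mathbb R)\to H^q(Z,U(1))\to H^{q+1}(Z,\mathbb Z).$$

**Example 3.2. The string 2-group.** Let $G$ be a finite dimensional Lie 2-group model of $\mathrm{String}(n)$ [20, 31], with $n\ge9$. Then $\Omega\|G\|$ is 6-connected and has $\pi_7=\mathbb Z$.

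If $\dim Z\le6$, every flat string bundle is represented by a global flat field, unique up to BRST flow. In particular, the four dimensional higher Chern–Simons equations $F_a=0$ with this target have no large gauge identifications.

The dimension bound is sharp. On $S^7$ all flat bundles are isomorphic and all automorphisms are homotopic to constant ones, because $G^\delta$ is a 2-type. By (3.2), the single gauge class splits into BRST orbits indexed by $\mathbb Z$.

**Example 3.3. The Courant sigma model.** Suppose the NQ-manifold of a Courant algebroid is $\mathsf{Lie}\,G[1]$, where $G$ has 2-connected source fibres. Let $Z$ be a 3-manifold.

The fibration of Corollary 3.2(ii) then has sections. Their homotopy classes form a torsor over $H^3(Z,\pi_3\|F_y\|)$, taken with local coefficients. Hence every flat $G$-bundle comes from a classical solution of the sigma model. The BRST orbits of the solutions giving one bundle correspond to the orbits of its automorphism group on this torsor.

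**Example 3.4. Antifields.** Let $G$ be the constant simplicial manifold $\mathbb R$. Let $X$ have coordinates $z,\zeta$ of degrees $0,-1$, with $Q_X\zeta=z$, and let $x$ be the origin. Then $\mathrm{Gau}(X)_x$ is the discrete set of germs of functions of $z$. However, the flow $Q(u\zeta)=uz+du\,\zeta$ joins the fields $0$ and $z$.

So part (a) fails for this source. The extra flow is a transformation proportional to the field equation $z=0$. Part (b) remains valid in the presence of such transformations.
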